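\documentclass[11pt]{amsart}
\usepackage{amssymb,url,mathrsfs}

\title{Integral multiples of a point on an elliptic curve, by Thue's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\h}{\hat{h}}
\renewcommand{\Re}{\mathrm{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
Ingram proved that a non-torsion point $P$ on a minimal elliptic curve over $\QQ$ has at most one integral multiple $nP$ with $n>CM^{16}$, and that this $n$ is prime. Here $C$ is absolute and $M$ divides the global Tamagawa number. We give a short, elementary proof that uses no linear forms in logarithms and no valuations of division polynomials. It also replaces $M^{16}$ by $M$ for the uniqueness, and by $M^2$ for the primality.
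\end{abstract}

\maketitle

\section*{Introduction}

A rational point $P$ of infinite order on an elliptic curve $E/\QQ$ has only finitely many integral multiples $nP$, by Siegel's theorem, and one would like to know how large $n$ can be. Rescaling the equation clears any finite set of denominators, so the question is posed for minimal equations. Silverman \cite{silvsieg} and Hindry and Silverman \cite{hindrysilv} bounded the number of integral multiples in terms of the bad reduction of $E$, and Ingram \cite{ingram} bounded the size of all the multipliers but one. To state the result, let $E_0(\QQ_p)$ be the group of points with non-singular reduction on a minimal equation at $p$, and let $M=M(P)$ be the least positive integer such that $MP\in E_0(\QQ_p)$ for every prime $p$.

\begin{theorem}\label{th:main}
Let $P$ be a rational point of infinite order on a minimal elliptic curve $E/\QQ$. Then $nP$ is integral for at most one $n>CM(P)$, and for no composite $n>CM(P)^2$, where $C$ is an absolute constant.
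\end{theorem}

Since $M(P)\geq 1$, this contains Theorem~1 of \cite{ingram}, which has $CM(P)^{16}$ in both places. The equation of $E$ may be either globally minimal or quasi-minimal, that is, of least absolute discriminant among the short Weierstrass equations for $E$ over $\ZZ$.

Ingram's proof starts from the formulas of Cheon and Hahn \cite{cheonhahn} for the valuations of division polynomials, which lead to an upper bound for the height of $P$. David's lower bound for linear forms in elliptic logarithms \cite{david} then bounds $n$ in terms of $E$, and a gap principle leaves finitely many curves, to which the finiteness of integral points is applied. Stange \cite{stange} refined the first step, and obtained a threshold of order $\kappa\log\kappa$ for large $\kappa=h(E)/\h(P)$, in the notation fixed below. Her proof also rests on linear forms in elliptic logarithms, as does Ghadermarzi's for Mordell curves \cite{ghadermarzi}. We use none of these steps, and deduce Theorem~\ref{th:main} from the following statement, in which minimality plays no part.

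\begin{theorem}\label{th:height}
Let $E:y^2=x^3+Ax+B$ be an elliptic curve with $A,B\in\ZZ$, and let $P\in E(\QQ)$ have infinite order. If $n_1P$ and $n_2P$ are integral, with $1\leq n_1<n_2$, then $\h(n_1P)\ll h(E)$.
\end{theorem}

Uniqueness thus holds beyond a constant multiple of $\kappa^{1/2}$, a threshold raised as a possibility in the introduction of \cite{stange}.

The proof is modelled on Thue's original argument \cite{thue}. Division with remainder gives $n_2P=m(n_1P)+R$, where $R$ has small height. We approximate the map $x_Q\mapsto x_{mQ}$ near infinity by a rational function of lower degree. If both points were large and integral, this function would have high contact at $n_1P$ with a translate of the map. The Weierstrass differential equation would then produce a polynomial with small coefficients and a large integer root of high multiplicity, which is impossible.

The use of a small remainder $R$ comes from Vojta \cite{vojta} and Faltings \cite{faltings}, and the treatment of bounded $m$ is a form of Mumford's gap principle \cite{mumford}. The closest work in method is that of Farhi \cite{farhi}, who proves inequalities of Vojta and Mumford type on an elliptic curve, using an auxiliary function on a power of $E$ and the product theorem. For related treatments of large integral points, through the lemmas of Dyson and Roth, see \cite{gasbarri, alpoge}. What makes the present case simple is that two polynomials in one variable suffice, and that the zero estimate reduces to a variant of Thue's Wronskian.

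Until the final proof, $E$ has the equation $y^2=F(x)=x^3+Ax+B$, with $A,B\in\ZZ$ and discriminant $\Delta$. All implied constants are absolute and effective. We write $h$ for the absolute logarithmic height and, as in \cite{ingram}, set
$$h(E)=\max\{h(j(E)),\log\max\{4|A|,4|B|\}\}.$$
Put $H=e^{h(E)}\geq 4$, so that $|y_Q|^2\leq H\max\{1,|x_Q|\}^3$ for every affine point $Q$. The canonical height satisfies $\h(nQ)=n^2\h(Q)$ and, by \cite[Theorem~1.1]{silvcanon},
\begin{equation}\label{eq:compare}
2\h(Q)=h(x_Q)+O(h(E))\qquad\text{for }Q\in E(\overline{\QQ})\setminus\{\Ocal\}.
\end{equation}
The other facts that we quote are from textbooks, and are stated where they are used.

Section~\ref{sec:prelim} contains three preliminary estimates. In Section~\ref{sec:thue} we show that if $n_1P$ is large, then $n_2\leq 13n_1$. In Section~\ref{sec:gap} we exclude this range too, and deduce the two theorems.

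\section{Division polynomials and heights}\label{sec:prelim}

Let $m\geq 1$ and $N=m^2$. By \cite[Exercise~3.7]{aec} we have $x_{mQ}=\phi(x_Q)/\psi(x_Q)$, where
$$\phi=x^N+\cdots\quad\text{and}\quad\psi=Nx^{N-1}+\cdots$$
lie in $\ZZ[x]$ and have no common root. (Our $\psi$ is the square of the usual $m$th division polynomial.) We write $\|\cdot\|$ for the sum of the absolute values of the coefficients of a polynomial.

\begin{lemma}\label{lem:norm}
We have $\|\phi\|,\|\psi\|\leq H^{O(N)}$.
\end{lemma}

\begin{proof}
Let $\chi$ be $\phi$ or $\phi-\psi$. Each root $\theta$ of $\chi$ is $x_Q$ for a point $Q$ with $x_{mQ}\in\{0,1\}$. Since $\h(Q)\leq\h(mQ)$, we get $h(\theta)\ll h(E)$ from \eqref{eq:compare}. As $\chi\in\ZZ[x]$ is monic of degree $N$,
\[\log\|\chi\|\leq\sum_\theta\log(1+|\theta|)\leq N\log 2+\sum_\theta h(\theta)\ll Nh(E).\qedhere\]
\end{proof}

Next we write the addition law in a form suited to translation by a point near $\Ocal$. Let $Y=(x,y)$ and $Z$ be affine points with $x_Z\neq 0,x$, and put $u=1/x_Z$ and $v=y_Z/x_Z^2$. The chord formula gives $(x-x_Z)^2x_{Y-Z}=(xx_Z+A)(x+x_Z)+2B+2yy_Z$, that is,
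\begin{equation}\label{eq:add}
(1-ux)^2\,x_{Y-Z}=x+2vy+u(x^2+A)+u^2(Ax+2B).
\end{equation}

\begin{lemma}\label{lem:shift}
If $S\geq H$, $|x_Y|\leq S$ and $|x_Z|\geq S^3$, then $|x_{Y-Z}|\leq 5S$.
\end{lemma}

\begin{proof}
We have $|y|\leq S^2$, $|u|\leq S^{-3}$ and $|v|\leq S^{-1}$. So the right side of \eqref{eq:add} is at most $4S$ in absolute value, while $|1-ux|^2\geq(15/16)^2>4/5$.
\end{proof}

The quantity $M$ enters only through the next lemma. Its proof is the pigeonhole argument of Silverman \cite{silvlower} and Hindry and Silverman \cite{hindrysilv}, whose work also underlies the corresponding estimate in \cite{ingram}. Let $\mathscr{D}$ be the absolute value of the minimal discriminant of $E$.

\begin{lemma}\label{lem:lang}
If $|\Delta|\leq 6^{12}\mathscr{D}$ and $P\in E(\QQ)$ has infinite order, then $h(E)\ll M^2\h(P)$.
\end{lemma}

\begin{proof}
Write $E(\CC)\cong\CC/(\ZZ+\tau\ZZ)$ with $\tau$ in the standard fundamental domain, and put $q=e^{2\pi i\tau}$ and $L=-\log|q|\geq\pi\sqrt{3}$. By the pigeonhole principle, there is an integer $b$ with $1\leq|b|\leq 100$ such that $Q=bMP$ is represented by $z=\sigma+t\tau$, with $\sigma$ real, $|\sigma|\leq 1/10$ and $0\leq t\leq 1/10$. Put $\zeta=e^{2\pi iz}$.

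We use the standard formulas for local heights \cite[Theorems~VI.2.1, VI.3.4 and~VI.4.1]{advanced}. As $Q$ lies in every $E_0(\QQ_p)$, the finite places contribute at least $\frac{1}{12}\log\mathscr{D}$ to $\h(Q)$. The infinite place contributes
$$\frac12\Big(t^2-t+\frac16\Big)L-\log|1-\zeta|-\sum_{n\geq 1}\log\big|(1-q^n\zeta)(1-q^n\zeta^{-1})\big|.$$
The first term is at least $L/30$. We have $|1-\zeta|\leq 1$, because $|\zeta|\leq 1$ and $|\arg\zeta|\leq 3\pi/10<\pi/3$. The sum is at most $2|q|^{9/10}/(1-|q|)<L/60$. Hence
$$10^4M^2\h(P)\geq\h(Q)\geq\frac{L}{60}+\frac{1}{12}\log\mathscr{D}.$$
On the other hand, $|j(E)|\ll e^L$ by the $q$-expansion of $j$. The identities $j(E)\Delta=-(48A)^3$ and $\Delta=-16(4A^3+27B^2)$ therefore give $h(E)\ll L+\log|\Delta|\ll L+\log\mathscr{D}$.
\end{proof}

\section{Approximating the multiplication map}\label{sec:thue}

Let $P$ have infinite order, let $1\leq n_1<n_2$, and suppose that the points $Q_i=n_iP=(x_i,y_i)$ are integral. We aim to contradict the hypothesis
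\begin{equation}\label{eq:large}
X:=|x_1|\geq H^K,
\end{equation}
where $K$ is a sufficiently large absolute constant. No implied constant will depend on $K$. By \eqref{eq:compare}, for all $n\neq 0$,
\begin{equation}\label{eq:heights}
h(x_{nP})=(n/n_1)^2\big(\log X+O(h(E))\big)+O(h(E)).
\end{equation}
In particular, since $x_2$ is an integer and $K$ is large,
\begin{equation}\label{eq:xtwo}
|x_2|\geq X^{\frac{9}{10}(n_2/n_1)^2}.
\end{equation}

\begin{proposition}\label{prop:thue}
If \eqref{eq:large} holds with $K$ sufficiently large, then $n_2\leq 13n_1$.
\end{proposition}

\begin{proof}
Write $n_2=mn_1+r$ with $1\leq r\leq n_1$. We must show that $m\leq 12$, and may assume that $m\geq 3$. The point $R=rP=Q_2-mQ_1$ is not $\Ocal$, and $h(x_R)\leq 2\log X$ by \eqref{eq:heights}. Take $N=m^2$, $\phi$ and $\psi$ as in Section~\ref{sec:prelim}, and put $D=\lfloor N/8\rfloor\geq 1$.

We first choose $\alpha,\beta\in\ZZ[x]$, of degree less than $2D$ and not both zero, with
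\begin{equation}\label{eq:pade}
\deg(\alpha\phi-\beta\psi)<N-D\qquad\text{and}\qquad\|\alpha\|,\|\beta\|\leq H^{O(N)}.
\end{equation}
Indeed, the first condition consists of $3D$ homogeneous linear equations in $4D$ unknowns, with integer coefficients bounded by $J=\max\{\|\phi\|,\|\psi\|\}$. By Siegel's pigeonhole lemma \cite[Lemma~2.9.1]{bg}, such a system has a non-zero integer solution bounded by $(4DJ)^3$, and Lemma~\ref{lem:norm} gives the second condition. Note that $\alpha\neq 0$, since $\deg\psi\geq N-D$. Also $\alpha\phi\neq\beta\psi$, since otherwise $\phi$ would divide the non-zero polynomial $\beta$.

Now consider the following functions of a point $Q=(x,y)$ on $E$:
$$f=x_{mQ}=\phi(x)/\psi(x),\qquad g=x_{mQ-Q_2},\qquad G=\alpha(x)g-\beta(x).$$
The differential $dx/y$ is invariant under translation, and the map $Q\mapsto mQ$ multiplies it by $m$. With a prime denoting $d/dx$, it follows that $y_{mQ}=yf'/m$ and $y_{mQ-Q_2}=yg'/m$. Thus $f$ and $g$ satisfy the same differential equation:
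\begin{equation}\label{eq:ode}
F(x)f'^2=NF(f),\qquad F(x)g'^2=NF(g).
\end{equation}
The function $g$ is regular at $Q_1$, with value $x_R$, and $x-x_1$ is a local parameter there because $y_1\neq 0$. Let $k\geq 0$ be the order of $G$ at $Q_1$.

\begin{claim}\label{cl:order}
The order $k$ is finite, and $X^{k-1}\leq H^{O(N)}$.
\end{claim}

\begin{proof}
Put $w=\beta/\alpha$, and consider the integer polynomial
\begin{align*}
W&=\alpha^4\big(F(x)w'^2-NF(w)\big)\\
&=F(x)(\alpha\beta'-\alpha'\beta)^2-N(\alpha\beta^3+A\alpha^3\beta+B\alpha^4).
\end{align*}
As $x\to\infty$ we have $f\sim x/N$ and, by \eqref{eq:pade}, $w-f\sim cx^{-l}$ for some $c\neq 0$ and $l\geq 1$. Subtracting the equation for $f$ gives
$$\frac{W}{\alpha^4}=F(x)(w'^2-f'^2)-N\big(F(w)-F(f)\big)\sim-\frac{(2l+3)c}{N}\,x^{2-l},$$
so $W\neq 0$.

By the equation for $g$, the formula for $W$ yields zero when $\beta$ is replaced by $\alpha g=\beta+G$. Hence $W$ vanishes at $x_1$ to order at least $k-1$, and $k$ is finite. If $k\geq 1$, then $(x-x_1)^{k-1}$ divides $W$ in $\ZZ[x]$, so $x_1^{k-1}$ divides the lowest non-zero coefficient of $W$. In all cases, $X^{k-1}\leq\|W\|\leq H^{O(N)}$.
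\end{proof}

Write $G=\gamma(x-x_1)^k+\cdots$ at $Q_1$. We estimate the non-zero rational number $\gamma$ from both sides, beginning with its denominator.

\begin{claim}\label{cl:lower}
We have $|\gamma|\geq X^{-5}H^{-O(N)}$.
\end{claim}

\begin{proof}
The formal group of $E$ \cite[\S\S IV.1--2]{aec} provides a point
$$T(z)=(z^{-2}+\cdots,\,-z^{-3}+\cdots)$$
with coordinates in $\ZZ((z))$, and a series $[m](z)\in z\ZZ[[z]]$ with $mT(z)=T([m](z))$. Write $R=(a/s^2,b/s^3)$ with integers $a$, $b$ and $1\leq s\leq X$. We evaluate $G$ at $Q=Q_1-T(st)$, where $t$ is an indeterminate, noting that $mQ-Q_2=-R-mT(st)$.

Apply \eqref{eq:add} to $(Y,Z)=(Q_1,T(st))$ and to $(Y,Z)=(-R,mT(st))$. In both cases $u\in s^2t^2\ZZ[[t]]$ and $v\in st\ZZ[[t]]$, and $1-ux_Y$ is a unit of $\ZZ[[t]]$. In the first case $v=-st+\cdots$. We obtain
$$x_Q=x_1-2y_1st+\cdots\in\ZZ[[t]]\qquad\text{and}\qquad s^2g(Q)\in\ZZ[[t]].$$
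So $s^2G(Q)\in\ZZ[[t]]$, and its lowest coefficient $s^2\gamma(-2y_1s)^k$ is a non-zero integer. Since $|2y_1|\leq X^2$, this gives $|\gamma|\geq X^{-2-3k}$. Now apply Claim~\ref{cl:order}.
\end{proof}

The upper bound holds because $Q_2$ is so near to $\Ocal$ that $g$ may be replaced by $f$, once denominators have been cleared.

\begin{claim}\label{cl:upper}
We have $|\gamma|\leq X^{4-D}H^{O(N)}$.
\end{claim}

\begin{proof}
Apply \eqref{eq:add} to $Y=mQ=(f,yf'/m)$ and $Z=Q_2$, so that now $u=1/x_2$ and $v=y_2/x_2^2$. Multiplying by $\alpha\psi^2$ and subtracting $(\psi-u\phi)^2\beta$, we find
\begin{align*}
(\psi-u\phi)^2G={}&\psi(\alpha\phi-\beta\psi)+\frac{2v}{m}\,y\alpha(\phi'\psi-\phi\psi')\\
&+u(\alpha\phi^2+A\alpha\psi^2+2\beta\phi\psi)+u^2(A\alpha\phi\psi+2B\alpha\psi^2-\beta\phi^2).
\end{align*}
The roots of $F$ have absolute value at most $H$. Hence the branch of $y$ through $Q_1$, and with it the right side above, is holomorphic on the disc $|x-x_1|\leq 1$. On this disc the first term is bounded by $X^{2N-D}H^{O(N)}$, by \eqref{eq:pade}. The others are bounded by $\max\{|u|,|v|\}X^{2N+2D}H^{O(N)}$, and \eqref{eq:xtwo} gives $|u|,|v|\leq X^{-2N/5}\leq X^{-3D}$. Cauchy's estimate for the $k$th Taylor coefficient therefore shows that
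\begin{equation}\label{eq:cauchy}
|\psi(x_1)-u\phi(x_1)|^2\,|\gamma|\leq X^{2N-D}H^{O(N)}.
\end{equation}

Since $|x_2|\geq X^6$, Lemma~\ref{lem:shift} applies with $Y=R$, $Z=Q_2$ and $S=X^2$, and gives $|f(x_1)|\leq 5X^2$. It follows that $|\psi(x_1)-u\phi(x_1)|\geq\frac12|\psi(x_1)|$. As $\phi(x_1)$ and $\psi(x_1)$ are integers, it also follows, using \eqref{eq:heights}, that
$$5X^2|\psi(x_1)|\geq\max\{|\phi(x_1)|,|\psi(x_1)|\}\geq\exp h(x_{mQ_1})\geq X^NH^{-O(N)}.$$
Substituting these two bounds in \eqref{eq:cauchy} proves the claim.
\end{proof}

Claims~\ref{cl:lower} and~\ref{cl:upper} give $X^{D-9}\leq H^{c_1N}$ for an absolute constant $c_1$. If $K\geq 16c_1$, then $D-9\leq N/16$. As $D>N/8-1$, we conclude that $m^2=N<160$, so $m\leq 12$.
\end{proof}

\section{The multipliers are far apart}\label{sec:gap}

We keep the notation introduced before Proposition~\ref{prop:thue}. When $n_2/n_1$ is bounded, the leading terms of $\phi$ and $\psi$ are all that we need.

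\begin{proposition}\label{prop:gap}
If \eqref{eq:large} holds with $K$ sufficiently large, then $n_2>13n_1$.
\end{proposition}

\begin{proof}
Suppose not, and write $n_2=mn_1+r$, this time with $|r|\leq n_1/2$ and $1\leq m\leq 13$. By Lemma~\ref{lem:norm}, the coefficients of $\phi$ and $\psi$ are at most $H^{O(1)}$. For large $K$ their leading terms dominate at $x_1$, and so
$$\frac{X}{2m^2}\leq|x_{mQ_1}|\leq 2X.$$
If $r=0$, then $m\geq 2$ and $mQ_1=Q_2$, and the upper bound contradicts \eqref{eq:xtwo}. If $r\neq 0$, then $|x_{rP}|\leq X^{3/10}$ by \eqref{eq:heights}, and $|x_2|\geq X^{9/10}$ by \eqref{eq:xtwo}. Lemma~\ref{lem:shift}, with $Y=rP$, $Z=Q_2$ and $S=X^{3/10}$, gives $|x_{mQ_1}|\leq 5X^{3/10}$. This contradicts the lower bound, as $X\geq 4^K$.
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem~\ref{th:height}]
Fix $K$ large enough for Propositions~\ref{prop:thue} and~\ref{prop:gap}. Their conclusions are incompatible, so \eqref{eq:large} fails. Thus $h(x_1)\leq Kh(E)$, and $\h(n_1P)\ll h(E)$ by \eqref{eq:compare}.
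\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
In the notation of \cite[\S III.1]{aec}, the map
$$(x,y)\mapsto\big(36x+3b_2,\ 108(2y+a_1x+a_3)\big)$$
takes a globally minimal equation to $y^2=x^3-27c_4x-54c_6$, for which $|\Delta|=6^{12}\mathscr{D}$. It takes integral points to integral points. A quasi-minimal equation has discriminant no larger than this one. In either case, then, we may assume that $E$ is given by a short equation over $\ZZ$ with $|\Delta|\leq 6^{12}\mathscr{D}$.

If $n_1P$ and $n_2P$ are integral and $1\leq n_1<n_2$, then Theorem~\ref{th:height} and Lemma~\ref{lem:lang} give
$$n_1^2\h(P)\ll h(E)\ll M^2\h(P).$$
So $n_1\leq c_2M$ for an absolute constant $c_2\geq 1$, and at most one $n>c_2M$ has $nP$ integral.

Finally, suppose that $nP$ is integral and that $n$ is composite. As in \cite{ingram}, we pass to a large divisor, writing $n=mn_1$ with $2\leq m\leq n_1$. The rational number $x_{n_1P}$ is a root of the monic polynomial $\phi-x_{nP}\psi\in\ZZ[x]$, so $n_1P$ is integral. The previous paragraph, with $n_2=n$, gives $n\leq n_1^2\leq c_2^2M^2$. The theorem holds with $C=c_2^2$.
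\end{proof}

\end{document}
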